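\documentclass[11pt]{article}

\title{Sharp bounds on irredundant bases for the symmetric group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage[a4paper,margin=2.54cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[UKenglish]{babel}
\usepackage{chngcntr,enumitem,amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\setlist[enumerate]{label=(\roman*)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\Sy}{\mathrm{S}}
\newcommand{\Al}{\mathrm{A}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\DeclareMathOperator{\I}{I}
\DeclareMathOperator{\RC}{RC}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\AGL}{AGL}
\DeclareMathOperator{\PSL}{PSL}
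\DeclareMathOperator{\PSU}{PSU}
\DeclareMathOperator{\PSp}{PSp}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}

\begin{document}

\maketitle

\begin{abstract}
\noindent
Let $G$ be $\Sy_n$ or $\Al_n$, acting faithfully on the cosets of a maximal subgroup $H$ that is primitive on $n$ points.
We prove that either every irredundant base of $G$ has size at most $\frac12(\log_2 n)^2+\frac12\log_2 n+4$, or $H$ lies in one of two explicit families and every irredundant base has size at most $\frac52\sqrt n-2$.
The second bound is attained for infinitely many $n$, and the first is attained to within $6$ for infinitely many $n$.
This sharpens a theorem of Roney-Dougal and Wu, which gave both bounds up to multiplicative constants.
\end{abstract}

\counterwithout{theorem}{section}

\section{Introduction}

Let a finite group $G$ act faithfully on the cosets of a subgroup $H$.
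Cosets $\gamma_1,\ldots,\gamma_l$ form an \emph{irredundant base} when
\[ G>G_{\gamma_1}>G_{\gamma_1,\gamma_2}>\cdots>G_{\gamma_1,\ldots,\gamma_l}=1, \]
and we write $\I(G,H)$ for the largest possible $l$.
The \emph{length} $\ell(K)$ of a finite group $K$ is the greatest number of strict inclusions in a chain of its subgroups, so $\I(G,H)\le\ell(H)+1$.
All logarithms have base $2$.

Kelsey and Roney-Dougal \cite{KRD}, building on \cite{GLS}, proved that $\I(G,H)<5\log|G:H|$ for primitive groups that are not large-base.
More precise results are known for groups of Lie type \cite{GLi}, for soluble groups \cite{BVR}, and for symmetric groups acting on subsets \cite{GLo}.

Our subject is the case where $G$ is $\Sy_n$ or $\Al_n$ and the maximal subgroup $H$ is primitive on $n$ points.
Following \cite{RW}, we call $H$ \emph{large} if it is the intersection of $G$ with $\Sy_m\wr\Sy_k$ in product action, or with $\Sy_m$ in its action on $r$-subsets.
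Roney-Dougal and Wu \cite{RW} (see also \cite{Wu}) proved that either $\I(G,H)<(\log n)^2+\log n+1$, or $H$ is large and $\I(G,H)<3\sqrt n-1$.
Their examples reach about $0.199(\log n)^2$ and $\sqrt n$ respectively, which leaves gaps by factors of about $5$ and $3$.
We close both gaps.

\begin{theorem}\label{thm:main}
Let $n\ge7$, let $G\in\{\Sy_n,\Al_n\}$, and let $H$ be a primitive maximal subgroup of $G$ other than $\Al_n$.
\begin{enumerate}
\item Either $\I(G,H)\le\frac12(\log n)^2+\frac12\log n+4$, or $H$ is large and $\I(G,H)\le\frac52\sqrt n-2$.
\item For infinitely many such pairs, $\I(G,H)=\frac52\sqrt n-2$.
\item For infinitely many such pairs with $H$ not large, $\I(G,H)\ge\frac12(\log n)^2+\frac12\log n-2$.
\end{enumerate}
\end{theorem}

Thus the second bound in (i) is optimal, as are the first two terms of the first.
We do not determine the best additive constant in the first bound, which lies between $-2$ and $4$.

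Theorem~\ref{thm:main} also gives the optimal constants for bounds in terms of the degree of the action.
The constants obtained in \cite{RW} for $n>100$ were $1.2$ and $4.4$.

\begin{corollary}\label{cor:degree}
Let $G$ and $H$ be as in Theorem~\ref{thm:main}, and let $t=|G:H|\to\infty$.
Either $\I(G,H)\le(\frac12+o(1))(\log\log t)^2$, or $H$ is large and $\I(G,H)\le(\frac52+o(1))(\log t/\log\log t)^{1/2}$.
Neither constant can be reduced.
\end{corollary}

The relational complexity of the action satisfies $\RC(G,H)\le\I(G,H)+1$ (see \cite{GLS}), so the following is immediate.

\begin{corollary}
Let $G$ and $H$ be as in Theorem~\ref{thm:main}.
Either $\RC(G,H)\le\frac12(\log n)^2+\frac12\log n+5$, or $H$ is large and $\RC(G,H)\le\frac52\sqrt n-1$.
\end{corollary}

Most of the work concerns the two extremal families.
The first consists of the affine groups in characteristic $2$, to which the affine constructions of \cite{RW} do not apply.

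\begin{theorem}\label{thm:affine}
Let $d\ge3$, $G=\Al_{2^d}$ and $H=\AGL_d(2)$. Then
\[ \frac{d(d+1)}2-2\le\I(G,H)\le\frac{d(d+1)}2+4. \]
\end{theorem}

\begin{theorem}\label{thm:product}
Let $n=m^k$ with $m\ge5$ and $k\ge2$, let $G\in\{\Sy_n,\Al_n\}$, and let $H=(\Sy_m\wr\Sy_k)\cap G$ in product action. Then
\[ k\left\lfloor\tfrac54(m-3)\right\rfloor\le\I(G,H)\le k\left\lfloor\tfrac54m\right\rfloor+\tfrac32k-1. \]
If $k=2$ and $m\ge10$, then $\I(G,H)\le\lfloor\frac52m\rfloor-2$, with equality when $G=\Sy_n$ and $m\equiv2,3\pmod4$.
\end{theorem}

The upper bounds of \cite{RW} come from $\I(G,H)\le\ell(H)+1$.
This is too weak here, since $\ell(H)+1$ equals $d(d+3)/2$ in Theorem~\ref{thm:affine} and is about $\frac32mk$ in Theorem~\ref{thm:product}.
We use instead the fact that affine transvections, and $3$-cycles in a single coordinate, are recognisable from their cycle types on $n$ points.
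They therefore have the same form in every conjugate of $H$ that contains them.
This restricts the intersections of conjugates, and lets us replace $\ell$ by a smaller function that still decreases along stabiliser chains.
For the lower bounds we adapt an idea from \cite[Lemmas 3.3 and 4.3]{RW}, conjugating $H$ by permutations that act as one of its elements on part of the domain and trivially elsewhere.
The upper bounds depend on the classification of finite simple groups.

Section~\ref{sec:prelim} contains general lemmas.
Theorems~\ref{thm:affine} and \ref{thm:product} are proved in \S\ref{sec:affine} and \S\ref{sec:product}, and Theorem~\ref{thm:main} and Corollary~\ref{cor:degree} in \S\ref{sec:main}.

\counterwithin{theorem}{section}

\section{Lengths and stabiliser chains}\label{sec:prelim}

Let $\Omega(a)$ count the prime factors of $a$ with multiplicity, so that $\ell(K)\le\Omega(|K|)\le\log|K|$.
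If $N\trianglelefteq K$, then $\ell(K)=\ell(N)+\ell(K/N)$ by \cite[Lemma 2.1]{CST}. Hence
\begin{equation}\label{eq:drop}
\ell(K)-\ell(L)\ge\ell(N)-\ell(N\cap L)\quad\text{for all } L\le K.
\end{equation}
By \cite{CST}, $\ell(\Sy_r)=\lceil3r/2\rceil-b_r-1$, where $b_r$ is the binary digit sum of $r$.
In particular, $\ell(\Sy_r)$ is $r-1$ for $r\le3$ and is $r$ for $4\le r\le7$, and for $r\ge2$,
\begin{equation}\label{eq:sym}
\ell(\Sy_r)\le\tfrac32r-2,\quad\text{with equality exactly when $r$ is a power of $2$}.
\end{equation}
Solomon and Turull \cite[Theorem 1]{ST} determined the lengths of the simple groups of Lie type in characteristic $2$.
For $\PSL_a(2^f)$, for $\Sp_{2a}(2)$ with $a\ge3$, and for $\Omega^\pm_{2a}(2)$ with $a\ge4$, the length is $\Omega(|B|)$ plus the twisted rank, where $B$ is a Borel subgroup.
It follows that
\begin{equation}\label{eq:gl}
\ell(\GL_a(2^f))=f\tbinom a2+a\,\Omega(2^f-1)+a-1,\quad \ell(\Sp_{2a}(2))=a^2+a,\quad \ell(\Omega_{2a}^\pm(2))=a^2.
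\end{equation}

Given $M\le\Sy_n$, we call a subgroup of $M$ \emph{closed} if it is an intersection of $\Sy_n$-conjugates of $M$.

\begin{lemma}\label{lem:chains}
Let $G\in\{\Sy_n,\Al_n\}$, and suppose that $H=M\cap G$ is core-free in $G$.
\begin{enumerate}
\item If $l=\I(G,H)$, then there are conjugates $M=M_1,\ldots,M_l$ of $M$ such that the closed subgroups $K_i=M_1\cap\cdots\cap M_i$ strictly decrease.
\item Let $x_1,\ldots,x_l\in G$ and $g_1,\ldots,g_l\in M$. Suppose that each $g_j$ commutes with $x_1,\ldots,x_{j-1}$, and that $g_j\notin M^{x_j}$. Then $\I(G,H)\ge l$, and $\I(G,H)\ge l+1$ if $H=M$.
\end{enumerate}
\end{lemma}

\begin{proof}
The point stabilisers are the groups $M^x\cap G$ with $x\in G$, which gives (i).
In (ii), the groups $M\cap M^{x_1}\cap\cdots\cap M^{x_j}$, for $0\le j\le l$, strictly decrease.
Intersecting with $\Al_n$ can collapse only the step at which they first lie in $\Al_n$.
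Add the step $G>H$, discard any redundant point, and extend to an irredundant base.
\end{proof}

In (ii), we call $g_j$ the \emph{witness} of $x_j$.
The next lemma is a form of a standard commutator argument for subdirect products.
For $U\le G_1\times\cdots\times G_t$, let $U_i^-$ and $U_i^+$ be the projections to $G_i$ of $U\cap(G_1\times\cdots\times G_i)$ and $U\cap(G_i\times\cdots\times G_t)$ respectively.

\begin{lemma}\label{lem:twosided}
Let $U,W\le G_1\times\cdots\times G_t$. The groups $U_i^\pm$ are normal in the projection of $U$ to $G_i$, and
\[ \ell(U)=\sum_i\ell(U_i^-)=\sum_i\ell(U_i^+),\qquad [U_i^-,W_i^+]\le[U,W]\cap G_i. \]
\end{lemma}

\begin{proof}
The $U_i^-$ are the factors of a series of normal subgroups of $U$, and so are the $U_i^+$.
The commutator of an element of $G_1\times\cdots\times G_i$ with one of $G_i\times\cdots\times G_t$ is the commutator of their $i$th coordinates.
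\end{proof}

\section{The affine case}\label{sec:affine}

In this section $V=\F_2^d$ with $d\ge3$, and $M=H=\AGL(V)\le\Alt(V)$.
We first show that a subgroup of $H$ of nearly maximal length contains certain block triangular groups (\S\ref{sec:long}).
We then see how these groups can lie in a closed subgroup (\S\ref{sec:closedaffine}), and deduce Theorem~\ref{thm:affine} (\S\ref{sec:proofaffine}).

\subsection{Subgroups of nearly maximal length}\label{sec:long}

\begin{lemma}\label{lem:irreducible}
If $L$ is a proper irreducible subgroup of $\GL_a(2)$, then $\ell(\GL_a(2))-\ell(L)\ge a-1$.
\end{lemma}

\begin{proof}
We may take $L$ to be maximal, and by \eqref{eq:gl} we must show that $\ell(L)\le\binom a2$.
For $a=2$ and $a=3$, the order of $L$ is $3$ and $21$ respectively.
For $a=4$, it is one of $\Al_7$, $\Sy_6$ and $\Gamma\mathrm L_2(4)$, each of length $6$.

Let $a\ge5$ and apply Aschbacher's theorem \cite[Theorem 1.2.1]{KL}.
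If $L$ is $\GL_b(2)\wr\Sy_t$ or $\GL_b(2^t).t$ with $a=bt$ (and $t$ prime in the latter case), or is $\Sp_a(2)$, then \eqref{eq:sym} and \eqref{eq:gl} give $\ell(L)\le a(a+2)/4\le\binom a2$.
The stabilisers of tensor decompositions, namely $\GL_b(2)\times\GL_t(2)$ with $a=bt$ and $\GL_b(2)\wr\Sy_t$ with $a=b^t$, embed in $\GL_{a-1}(2)$, which has length $\binom a2-1$.
Otherwise $L$ lies in the class $\mathcal S$, and $a\ge7$ by the tables in \cite{BHR}.
By Liebeck's theorem \cite[Theorem 5.2.4]{KL}, either $|L|<2^{3a}$ or $L$ has socle $\Al_{a+1}$ or $\Al_{a+2}$.
In both cases $\ell(L)\le3a\le\binom a2$.
\end{proof}

Regard $H$ as the subgroup of $\GL(\hat V)$ stabilising $V$, where $\hat V=V\oplus\F_2$.
When we speak of $H$ acting on subspaces of $V$ and their quotients, we mean this linear action.
For $Z<W\le V$, let $N(Z,W)$ be the group of elements acting trivially on both $Z$ and $\hat V/W$.
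It consists of the affine permutations $g$ for which $v\mapsto v^g-v$ takes values in $W$ and is constant on the cosets of $Z$.
It maps onto $\GL(W/Z)$, and we denote the kernel by $R(Z,W)$.
Let $N^\circ(Z,W)$ be the preimage of the derived group of $\GL(W/Z)$.
Note that $N(0,V)=H$, and that $N^\circ(Z,W)=N(Z,W)$ if $\dim W/Z\ge3$.

\begin{lemma}\label{lem:stability}
Let $L\le N=N(Z,W)$. Let $Z=F_0<\cdots<F_s=W$ be $L$-invariant subspaces such that each $V_i=F_i/F_{i-1}$ is irreducible, and put $n_i=\dim V_i$.
Call $i$ \emph{good} if $n_i\ge2$ and $N^\circ(F_{i-1},F_i)\le L$. Then
\[ \ell(N)-\ell(L)\ge\dim(W/Z)-1-\sum_{i\text{ good}}(n_i-1), \]
and the inequality is strict unless $R(Z,W)\le L$.
\end{lemma}

\begin{proof}
Let $P$ be the stabiliser in $N$ of all the $F_i$. Imposing these subspaces one at a time shows that
\begin{equation}\label{eq:s1}
\ell(N)-\ell(P)\ge s-1.
\end{equation}
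Let $Q$ be the kernel of the map $P\to\prod_i\GL(V_i)$, and let $\bar L=LQ/Q$.
Call $i$ \emph{full} if $n_i\ge2$ and $\bar L$ contains the derived group $D_i$ of the factor $\GL(V_i)$.
The group $D_i$ is simple and irreducible, being $\GL(V_i)$ if $n_i\ge3$ and of order $3$ if $n_i=2$.
Good indices are full.

Suppose that $n_i\ge2$ and $i$ is not full. We claim that
\[ \ell(\bar L_i^-)+\ell(\bar L_i^+)\le2\ell(\GL(V_i))-2(n_i-1). \]
If $\bar L$ does not project onto $\GL(V_i)$, this follows from Lemma~\ref{lem:irreducible}.
Otherwise, by Lemma~\ref{lem:twosided}, the groups $\bar L_i^\pm$ are normal in $\GL(V_i)$ and their commutator does not contain $D_i$.
So one of them is trivial, or $n_i=2$ and both have order $3$.
Their lengths then sum to at most $\ell(\GL(V_i))$, and the claim follows since $\ell(\GL(V_i))\ge2(n_i-1)$.
Summing over $i$ gives
\begin{equation}\label{eq:s2}
\ell(P/Q)-\ell(\bar L)\ge\sum_{i\text{ not full}}(n_i-1).
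\end{equation}

Put $V_0=Z$ and $V_{s+1}=\hat V/W$; the indices $0$ and $s+1$ are not full.
The $2$-group $Q$ has a series of normal subgroups of $P$, passing through $R(Z,W)$, whose factors are the $P/Q$-modules $Q_{ij}=\Hom(V_j,V_i)$ for $0\le i<j\le s+1$.
The group $L\cap Q$ induces an $\bar L$-submodule of $Q_{ij}$, of codimension $c_{ij}$ say, and $\ell(Q)-\ell(L\cap Q)=\sum c_{ij}$.

Suppose that $c_{ij}>0$.
If just one index $h\in\{i,j\}$ is full, then $Q_{ij}$ is a sum of irreducible $D_h$-modules of dimension $n_h$, so $c_{ij}\ge n_h$.
If both are full, then either $Q_{ij}$ is irreducible for $D_i\times D_j$ and $c_{ij}=n_in_j$, or $n_i=n_j=2$ and $c_{ij}\ge2$.
Hence
\begin{equation}\label{eq:s3}
c_{ij}\ge\sum_{h\in\{i,j\}\text{ full}}(n_h-1),\quad\text{with strict inequality if $i=0$ or $j=s+1$}.
\end{equation}

We now show that if $h$ is full and $c_{ij}=0$ whenever $h\in\{i,j\}$, then $h$ is good.
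Choose $y\in L$ of odd order mapping to a Singer cycle in $D_h$.
It fixes no non-zero vector of $Q_{ij}$ if $h\in\{i,j\}$, and it centralises the other factors.
By coprime action, the classes $y^Q$ and $y^{L\cap Q}$ both have size $\prod_{h\in\{i,j\}}|Q_{ij}|$.
Thus $y^Q\subseteq L$, and so $y^{QL}\subseteq L$.
By the Schur--Zassenhaus theorem, $y^Q$ contains a block diagonal element $y_0$, which lies in $N_h=N^\circ(F_{h-1},F_h)$.
Since $N_h\le QL$, the normal closure of $y_0$ in $N_h$ lies in $L$.
The group $R(F_{h-1},F_h)$ is generated by its two blocks $\Hom(V_h,F_{h-1})$ and $\Hom(\hat V/F_h,V_h)$, on which $y_0$ acts fixed-point-freely.
So the normal closure contains $R(F_{h-1},F_h)$, and it equals $N_h$ because $D_h$ is simple.

Every full index that is not good therefore occurs in a pair with $c_{ij}>0$.
Adding \eqref{eq:s1}, \eqref{eq:s2} and \eqref{eq:s3}, we find that $\ell(N)-\ell(L)\ge s-1+\sum(n_i-1)$, summed over those $i\in\{1,\ldots,s\}$ that are not good.
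This is the stated inequality.
If $R(Z,W)\nleqslant L$, then $c_{ij}>0$ for some pair with $i=0$ or $j=s+1$, so the inequality is strict.
\end{proof}

\subsection{Closed subgroups of the affine group}\label{sec:closedaffine}

The group $H$ is the stabiliser in $\Sym(V)$ of the space $\cA$ of affine functions $V\to\F_2$.
We call the images of $\cA$ under $\Sym(V)$ \emph{structures}.
A closed subgroup is the intersection of the stabilisers of the structures that it preserves.
For $Z\le V$, let $Z^\perp$ consist of the functions in $\cA$ that are constant on the cosets of $Z$.
For $w\in V$ and $\lambda\in\langle w\rangle^\perp$, let $t(\lambda,w)\in H$ be the map $v\mapsto v+\lambda(v)w$.
Write $\partial_wf$ for the function $v\mapsto f(v+w)-f(v)$.

Let $K<H$ be closed.
The intersection of the $K$-invariant structures is a subspace of $\cA$ containing the constants, so it equals $Z_K^\perp$ for a unique $Z_K\le V$.
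Let $W_K$ be the subspace of those $w\in V$ such that $\partial_wf$ is constant for every $f$ in every $K$-invariant structure.
Both subspaces are $K$-invariant.

\begin{lemma}\label{lem:closedaffine}
Let $K<H$ be closed.
\begin{enumerate}
\item We have $Z_K\ne0$ and $\dim V/W_K\ge2$. If $Z_K<W_K$, then $N(Z_K,W_K)\trianglelefteq K$.
\item Let $Z<W\le V$. Suppose either that $R(Z,W)\le K$, $Z\neq0$ and $\dim V/W\ge2$, or that $N(Z,W)\le K$ and $\dim W/Z\ge3$. Then $Z_K\le Z<W\le W_K$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\cA^*$ be any $K$-invariant structure, and let $f\in\cA^*$.

(i) The map $\phi\colon w\mapsto\partial_wf$ is a linear functional on $W_K$.
If $\dim V/W_K\le1$, then $f$ differs from a linear extension of $\phi$ by a function on $V/W_K$, and so $f$ is affine.
In this case, and also if $Z_K=0$, we get $\cA^*=\cA$ for every $\cA^*$, contrary to $K<H$.
If $g\in N(Z_K,W_K)$, then $f(v^g)-f(v)=\phi(v^g-v)$, and this function of $v$ lies in $Z_K^\perp\le\cA^*$.
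So $g$ preserves every $\cA^*$, and $g\in K$. Normality follows from the invariance of $Z_K$ and $W_K$.

(ii) Suppose that $t=t(\lambda,w)\in K$, with $w\ne0$ and $\lambda$ non-constant.
Then $t$ is affine with respect to $\cA^*$ and fixes exactly half of the points.
Its fixed set $\{\lambda=0\}$ is therefore a hyperplane for $\cA^*$, whence $\lambda\in\cA^*$.
Moreover, $f\circ t-f=\lambda\,\partial_wf$ lies in $\cA^*$ and vanishes on this hyperplane, so it is $0$ or $\lambda$.
Thus $\lambda\in Z_K^\perp$, and $\partial_wf$ is constant on $\{\lambda=1\}$.

Under either hypothesis, for each $\lambda\in Z^\perp$ there is a $w\ne0$ with $t(\lambda,w)\in K$. Hence $Z_K\le Z$.
Next let $0\neq w\in W$, and put $F=W$ under the first hypothesis and $F=Z+\langle w\rangle$ under the second.
Then $t(\lambda,w)\in K$ for all $\lambda\in F^\perp$.
Since $\dim V/F\ge2$, any two points of $V$ lie in $\{\lambda=1\}$ for some non-constant $\lambda\in F^\perp$.
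So $\partial_wf$ is constant, and $w\in W_K$.
\end{proof}

For a closed subgroup $K<H$, let $e(K)=\dim W_K/Z_K$ if $Z_K<W_K$, and let $e(K)=1$ otherwise. Define
\[ \Psi(K)=\ell(K)-e(K)+1. \]
This is non-negative, because $\GL_{e(K)}(2)$ is a section of $K$.

\begin{lemma}\label{lem:psi}
Let $K<H$ be closed. Then $\Psi(K)\le d(d+1)/2+2$, and $\Psi(J)<\Psi(K)$ for every closed $J<K$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:stability} to $K\le N(0,V)$.
By Lemma~\ref{lem:closedaffine}(ii), a good index $i$ satisfies $Z_K\le F_{i-1}<F_i\le W_K$, except possibly when $n_i=2$ and either $F_{i-1}=0$ or $\dim V/F_i\le1$.
There are at most two exceptions, so the sum of $n_i-1$ over the good indices is at most $e(K)+1$.
Since $\ell(H)=d(d+1)/2+d-1$, the first assertion follows.

The second is clear if $e(J)\ge e(K)$, so assume that $e(J)<e(K)$.
Then $Z_K<W_K$, and $R(Z_K,W_K)\nleqslant J$ by Lemma~\ref{lem:closedaffine}.
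Apply Lemma~\ref{lem:stability} with $N=N(Z_K,W_K)$ and $L=J\cap N$.
Now $F_{i-1}\neq0$ and $\dim V/F_i\ge2$ for all $i$, so every good index satisfies $Z_J\le F_{i-1}<F_i\le W_J$.
Using \eqref{eq:drop}, we obtain $\ell(K)-\ell(J)>(e(K)-1)-(e(J)-1)$, as required.
\end{proof}

\subsection{Proof of Theorem \ref{thm:affine}}\label{sec:proofaffine}

\begin{proof}[Proof of Theorem \ref{thm:affine}]
For the chain in Lemma~\ref{lem:chains}(i), Lemma~\ref{lem:psi} gives $l-2\le\Psi(K_2)\le d(d+1)/2+2$. This is the upper bound.

If $d=3$, then the action is that of $\GL_4(2)$ on non-zero vectors, and $\I(G,H)=4$.
So let $d\ge4$, and let $b_1,\ldots,b_d$ be a basis of $V$, with coordinate functions $y_1,\ldots,y_d$.
For a non-affine function $f$ that does not depend on $y_k$, let $\sigma(f,k)$ be the permutation $v\mapsto v+f(v)b_k$.
It sends $\cA$ to the span of $\langle b_k\rangle^\perp$ and $y_k+f$, which meets $\cA$ in $\langle b_k\rangle^\perp$.
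Consequently,
\begin{equation}\label{eq:criterion}
\text{if } g\in H\cap H^{\sigma(f,k)}, \text{ then the linear part of $g$ fixes $b_k$, and } f\circ g-f\in\cA.
\end{equation}
On the other hand, $g\in H$ commutes with $\sigma(f,k)$ if its linear part fixes $b_k$ and $f\circ g=f$.

For each $j\ge2$, choose affinely independent points $p_0,\ldots,p_j$ of $\F_2^j$.
Let $\delta_{j,i}$ be the indicator function of $p_i$, and let $\lambda_{j,i}$ be the affine function that is $1$ at $p_i$ and $0$ at the other chosen points.
View both as functions of $y_1,\ldots,y_j$.
Then $\lambda_{j,i}\delta_{j,h}=0$ for $h\ne i$, while $\lambda_{j,i}\delta_{j,i}=\delta_{j,i}$ is not affine.
Consider the following list, in which the second line is ordered by increasing $j$.
\[
\begin{array}{lll}
\text{permutation}&\text{witness}&\\ \hline
\sigma(y_1y_2,\,d)&t(y_d,\,b_1)&\\
\sigma(y_j\delta_{j-1,i},\,d)&t(\lambda_{j-1,i},\,b_j)&3\le j\le d-1,\ 0\le i\le j-1\\
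\sigma(y_1y_2,\,d-1)&t(y_{d-1},\,b_d)&\\
\sigma(y_d\delta_{d-2,i},\,d-1)&t(\lambda_{d-2,i},\,b_d)&0\le i\le d-2
\end{array}
\]
It has $d(d+1)/2-2$ entries.
Each witness commutes with all earlier permutations, and by \eqref{eq:criterion} the witness of $x$ does not lie in $H^x$.

It remains to make the permutations even.
Delete the first odd permutation $\sigma$, and replace each later odd permutation $x$ by $x\sigma$.
The later witnesses commute with $\sigma$, so both properties persist.
Lemma~\ref{lem:chains}(ii) now gives $\I(G,H)\ge d(d+1)/2-2$.
\end{proof}

\section{The product action case}\label{sec:product}

In this section we prove Theorem~\ref{thm:product}.
The role of $\ell(\Sy_r)$ will be taken by
\[ c(r)=\lfloor5r/4\rfloor-1, \]
which satisfies $c(a)+c(b)<c(a+b)$ and $\frac52r-\frac72\le2c(r)\le\frac52r-2$.
We bound the lengths of pairs of normal subgroups of a transitive group (\S\ref{sec:pairs}), apply this to closed subgroups (\S\ref{sec:closedproduct}), and refine the result for $k=2$ (\S\ref{sec:two}).

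\subsection{Pairs of normal subgroups}\label{sec:pairs}

Call a permutation group \emph{thin} if it has no subgroup $\Alt(B)$ with $|B|=4$, where $\Alt(B)$ fixes all points outside $B$.
The reduction to primitive groups below is in the spirit of \cite{CST}.

\begin{lemma}\label{lem:pairs}
Let $U$ and $W$ be normal subgroups of a transitive group $P$ of degree $r$, with $[U,W]$ thin. Put $\sigma=\ell(U)+\ell(W)$.
\begin{enumerate}
\item If $r\le3$, then $\sigma\le2r-2=2c(r)$. If $r\ge4$, then $\sigma\le\frac52r-4<2c(r)$.
\item If $r\ge10$, then $\sigma\le\frac52r-5$, unless $r$ is a power of $2$ and $U=W=\Sy_2\wr\Sy_{r/2}$.
\item If $[U,W]$ is semiregular, then $\sigma\le2r-2$.
\end{enumerate}
\end{lemma}

\begin{proof}
We begin with two bounds that need $U$ and $W$ only to be subnormal.
First, $\sigma\le2r-2$ if $r\le7$.
Otherwise $r\ge4$, one of the two groups is $\Sy_r$, and the other contains $\Al_r$, so that $[U,W]=\Al_r$ is not thin.
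Secondly, $\sigma\le2r$ if $r\ge8$ and $P$ is primitive.
If $P\ge\Al_r$, this holds because $U$ or $W$ is trivial.
If not, then by \cite[Corollary 1.4]{Mar} either $|P|\le2^{r-1}$ or $P$ is one of $24$ listed groups of degree at most $24$. Each of these has $\Omega(|P|)\le r$, so $\ell(P)\le r$.
These bounds prove (i) and (ii) for primitive $P$.
They also give $\sigma\le\frac52r-3$ for primitive $P$ with $r\ge2$, and $\sigma\le\frac52r-\frac72$ if $r\ge3$.

Now let $P$ have $q\ge2$ minimal blocks of size $b\ge2$, and let $D\le(\Sy_b)^q$ be the kernel of the action on blocks.
By Lemma~\ref{lem:twosided}, $(U\cap D)_i^-$ and $(W\cap D)_i^+$ are subnormal in a primitive group of degree $b$, and their commutator is thin. Therefore
\[ \sigma\le q\left(\tfrac52b-3\right)+2\ell(\Sy_q)\le\tfrac52r-4. \]
If $b\ge3$, this improves by $q/2\ge1$.
If $b=2$, then $\frac52r$ is an integer, and by \eqref{eq:sym} equality forces $U=W=\Sy_2\wr\Sy_q$ with $q$ a power of $2$.
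This proves (i) and (ii).

For (iii), we may assume that $r\ge8$. Put $Z=U\cap W$, so that $\sigma=\ell(UW)+\ell(Z)$.
An abelian permutation group of degree $a$ has length at most $a/2$, since it embeds in the product of its regular constituents.
If $[U,W]=1$, we deduce that $\sigma\le(\frac32r-2)+\frac12r$.
Suppose that $E=[U,W]\neq1$.
The commutator of an element of $E$ with a $3$-cycle of $P$ lies in $E$ and moves at most six points, so it is trivial.
If $\Alt(B)\le P$ with $|B|=4$, then $E$ centralises $\Alt(B)$ and hence fixes $B$ pointwise, which is impossible.
So $P$ is thin, and (i) for the pair $(P,P)$ gives $\ell(P)\le\frac54r-2$.
A point stabiliser in $Z$ is abelian and has index dividing $r$.
Hence $\ell(Z)\le\Omega(r)+\lfloor(r-1)/2\rfloor\le\frac34r$, and (iii) follows.
\end{proof}

\subsection{Closed subgroups of the wreath product}\label{sec:closedproduct}

Let $X$ be the disjoint union of sets $X_1,\ldots,X_k$ of size $m\ge5$.
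The group $M=\Sy_m\wr\Sy_k$ acts imprimitively on $X$, and in product action on $\Delta=X_1\times\cdots\times X_k$.
Conjugates of $M$ are taken in $\Sym(\Delta)$.
We call the groups $\Sym(X_i)$ the \emph{factors} of $M$.
For $a\in X_i$, the \emph{hyperplane} $\Pi_a$ is the set of points of $\Delta$ with $i$th coordinate $a$.
The hyperplanes form $k$ parallel classes, two distinct hyperplanes being parallel exactly when they are disjoint, and $M$ is the stabiliser of the set of hyperplanes.
An element of $M$ that fixes $\Pi_a$ pointwise, where $a\in X_i$, lies in $\Sym(X_i)$.
Every conjugate $M^*$ of $M$ has its own sets $X_i^*$, factors and hyperplanes.

A \emph{cell} of a subgroup $L\le M$ is a maximal subset $B\subseteq X$ with $|B|\ge4$ and $\Sym(B)\le L$.
The cells are disjoint, each lies in some $X_i$, and the product $Y(L)$ of their symmetric groups is normal in $L$. Define
\[ \Phi(L)=\ell(L/Y(L))+\sum_{B\text{ a cell of }L}c(|B|). \]

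\begin{lemma}\label{lem:cells}
Let $K$ be closed.
\begin{enumerate}
\item If $B\subseteq X$, $|B|\ge4$ and $\Alt(B)\le K$, then $\Sym(B)\le K$. Moreover, for each conjugate $M^*\ge K$, the group $\Sym(B)$ lies in a factor of $M^*$, and the $\Pi_b$ with $b\in B$ are hyperplanes of $M^*$.
\item Let $O$ be a proper subset of $X_i$ that is a union of cells of $K$. If $g\in K$ fixes $X\setminus O$ pointwise, then $g\in Y(K)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $M^*$ be any conjugate of $M$ containing $K$.

(i) It suffices to treat $|B|=4$.
An element of order $3$ outside the base group of $M$ fixes at most $m^{k-2}$ points of $\Delta$.
So the elements of $M$ that are $3$-cycles on $X$ are precisely those of order $3$ with $(m-3)m^{k-1}$ fixed points on $\Delta$.
The $3$-cycles of $\Alt(B)$ are thus $3$-cycles of $M^*$ as well.
As they generate a group of order $12$, we have $\Alt(B)=\Alt(B^*)$ for a $4$-subset $B^*$ of some $X_j^*$.

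The four sets $\Pi_b$ are the fixed sets of the four subgroups of order $3$ within the support of $\Alt(B)$ on $\Delta$.
The transposition $(a~b)$ interchanges, in each non-trivial orbit of $\Alt(B)$, the point of $\Pi_a$ with the point of $\Pi_b$.
These descriptions involve only the action on $\Delta$.
Hence $B$ and $B^*$ give the same hyperplanes, and $\Sym(B)=\Sym(B^*)\le M^*$.
Since $K$ is closed, (i) follows.

(ii) By (i), the $\Pi_b$ with $b\in O$ are parallel hyperplanes of $M^*$, and there are fewer than $m$ of them.
So $g$ fixes pointwise another hyperplane in their class, and lies in the corresponding factor of $M^*$.
Let $b\in O$ with $b^g\ne b$.
The transposition $(b~b^g)$ acts on $\Delta$ as $g$ on $\Pi_b$, as $g^{-1}$ on $\Pi_{b^g}$, and trivially elsewhere, so it lies in the same factor of $M^*$.
Hence $(b~b^g)\in K$, and $b$ and $b^g$ lie in the same cell.
\end{proof}

Call $L$ \emph{admissible} if $Y(K)\le L\le K$ for some closed $K$. Then $L$ and $K$ have the same cells.

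Let $L$ be an admissible subgroup of the base group, and list its orbits on $X$ in any order as $O_1,\ldots,O_t$.
Each orbit either contains no cell or is a union of cells of equal size.
Let $\bar O_i$ be $O_i$ in the first case, and the set of cells in $O_i$ in the second.
Then $\bar L=L/Y(L)$ embeds in $\prod_i\Sym(\bar O_i)$, and by Lemma~\ref{lem:twosided},
\begin{equation}\label{eq:weights}
2\Phi(L)=\sum_iw(O_i),\quad\text{where}\quad w(O_i)=\ell(\bar L_i^-)+\ell(\bar L_i^+)+2\sum_{\text{cells }B\subseteq O_i}c(|B|).
\end{equation}

\begin{lemma}\label{lem:weights}
If $O_i$ contains no cell, then $[\bar L_i^-,\bar L_i^+]$ is thin.
For all $i$ we have $w(O_i)\le2c(|O_i|)$.
This inequality is strict for $i=1$ if $O_1$ is a union of at least two cells and is not one of the $X_j$.
\end{lemma}

\begin{proof}
The commutator lies in $E_i=\bar L\cap\Sym(\bar O_i)$, and each element of $E_i$ lifts to an element of $L$ fixing $X\setminus O_i$ pointwise.
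If $O_i$ contains no cell, then $E_i$ is thin by Lemma~\ref{lem:cells}(i), and Lemma~\ref{lem:pairs}(i) applies.

Let $O_i$ be a union of $r$ cells of size $b$.
An element of $E_i$ that fixes a cell has a lift that also fixes this cell pointwise, so it is trivial by Lemma~\ref{lem:cells}(ii).
Thus $E_i$ is semiregular, and Lemma~\ref{lem:pairs}(iii) gives $w(O_i)\le2r-2+2rc(b)\le2c(rb)$.
In the situation of the last assertion, $\bar L_1^-=E_1=1$ by Lemma~\ref{lem:cells}(ii), so we may replace $2r-2$ by $\frac32r-2$.
\end{proof}

\begin{lemma}\label{lem:phi}
Let $J<L$ be admissible subgroups. Then $\Phi(J)\le\Phi(L)$, and the inequality is strict unless some $X_j$ is a cell of $L$ but not of $J$.
\end{lemma}

\begin{proof}
Put $Y=Y(L)$ and $J_0=J\cap Y$.
Since $Y(J)\le J_0$, the group $J_0$ is admissible, with the same cells as $J$, and
\[ \Phi(J)=\Phi(J_0)+\ell(JY/Y),\qquad\Phi(L)=\Phi(Y)+\ell(L/Y). \]
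If $J_0=Y$, then $JY<L$ and we are done, so let $J_0<Y$.
By Lemma~\ref{lem:weights}, $\Phi(J_0)\le\sum_Oc(|O|)\le\Phi(Y)$, where $O$ runs over the orbits of $J_0$.
The second inequality is strict unless every cell of $L$ is an orbit of $J_0$.
In that case, take $O_1$ to be a cell of $L$ that is not a cell of $J_0$.
By Lemmas~\ref{lem:pairs}(i) and \ref{lem:weights}, the first inequality is then strict unless $O_1$ is one of the $X_j$.
\end{proof}

\subsection{Two factors}\label{sec:two}

In this subsection $k=2$ and $m\ge10$. We call the hyperplanes $\Pi_a$ with $a\in X_1$ \emph{rows}.
Let $M_i$ and $K_i$, for $1\le i\le l$, be as in Lemma~\ref{lem:chains}(i). Our aim is to show that $l\le\frac52m-2$.

Neither $X_1$ nor $X_2$ is a cell of $K_2$.
Indeed, if $X_1$ were, then by Lemma~\ref{lem:cells}(i) the rows and the orbits of $\Sym(X_1)$ would be the hyperplanes of $M_2$, forcing $M_2=M$.
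So by Lemma~\ref{lem:phi}, $\Phi$ strictly decreases from $K_2$ onwards, and
\begin{equation}\label{eq:tail}
\Phi(K_i)\ge l-i\quad\text{for } i\ge2.
\end{equation}

\begin{lemma}\label{lem:first}
Let $L$ be the intersection of $K_2$ with the base group.
Either $l\le\frac52m-2$, or $m$ is a power of $2$ and, after renumbering, both $L\cap\Sym(X_2)$ and the projection of $L$ to $\Sym(X_2)$ equal $\Sy_2\wr\Sy_{m/2}$.
\end{lemma}

\begin{proof}
Assume that the second alternative fails.
Apply \eqref{eq:weights} to $L$, listing the orbits in $X_1$ first, and let $w_j\le2c(m)$ be the sum of the $w(O)$ with $O\subseteq X_j$.

We claim that $w_j\le\frac52m-5$ if at least two points of $X_j$ lie in no cell.
Every orbit has $w(O)\le\frac52|O|-2$, which suffices if $X_j$ contains three or more orbits.
If it contains two, then one of them has size at least $2$ and contains no cell, and so has $w(O)\le\frac52|O|-3$ by Lemma~\ref{lem:pairs}(i).
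If $X_j$ is an orbit, then Lemma~\ref{lem:pairs}(ii) applies, and our assumption excludes its exceptional case.

If at most one point of $X_j$ lies in no cell, then the $j$th parallel class of $M$ is also one of $M_2$, by Lemma~\ref{lem:cells}(i).
As $M_2\neq M$, the claim applies to at least one $j$.
If $K_2=L$, it follows that $\Phi(K_2)\le c(m)+\lfloor\frac54m-\frac52\rfloor=\lfloor\frac52m\rfloor-4$.
Otherwise $K_2$ interchanges $X_1$ and $X_2$, so the claim applies to both, and $\Phi(K_2)=\Phi(L)+1\le\frac52m-4$.
Now use \eqref{eq:tail}.
\end{proof}

For the remaining case, let $m=2r\ge16$ be a power of $2$ and let $C=\Sy_2\wr\Sy_r\le\Sym(X_2)$, so that $\ell(C)=\frac54m-2$.
Let $u$ be the central involution of $C$, and let $C_0$ be the group of even permutations in its base group.
The derived group $[C,C]=C_0.\Al_r$ is perfect.
For $S\subseteq X_1$, let $M_S$ be the conjugate of $M$ by the permutation that applies $u$ to the second coordinate whenever the first lies in $S$.
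Then $C\le M_S$, and $M_S\cap\Sym(X_1)$ is the stabiliser of the partition $\{S,X_1\setminus S\}$.

\begin{lemma}\label{lem:twist}
Let $M^*$ be a conjugate of $M$, and let $J=C\cap M^*$.
Suppose either that $[C,C]\le J$, or that $\ell(J)=\ell(C)-1$ and the rows are hyperplanes of $M^*$.
Then $M^*=M_S$ for some $S$.
\end{lemma}

\begin{proof}
We first show that the rows are hyperplanes of $M^*$, that $C_0\le J$, and that $J$ is transitive on the $r$ blocks of $C$.

Suppose that $[C,C]\le J$. Being perfect, $[C,C]$ lies in the base group of $M^*$.
It is the normal closure of an element of order $3$ with $m(m-6)$ fixed points on $\Delta$.
Since $(m-3a)(m-3b)=m(m-6)$ has no solution in integers with $1\le a,b\le m/3$, this element lies in a factor of $M^*$, and hence so does $[C,C]$.
The rows are its orbits, so they are hyperplanes of $M^*$.

Under the other hypothesis there are two possibilities.
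The group $J$ may map onto $\Sy_r$ and meet the base group of $C$ in an invariant subgroup of index $2$, which must be $C_0$.
Otherwise $J$ contains the base group and its image in $\Sy_r$ has length $\frac32r-3$.
This image is transitive, because intransitive subgroups of $\Sy_r$ have length at most $\frac32r-\frac72$ by \eqref{eq:sym}.

The centraliser of $C_0$ in $\Sym(X_2)$ is the base group of $C$, so that of $J$ is $\langle u\rangle$.
The second parallel class of $M^*$ defines $J$-equivariant bijections from one row to each of the others.
Each of these is therefore given by $1$ or $u$, as required.
\end{proof}

\begin{lemma}\label{lem:two}
We have $l\le\frac52m-2$.
\end{lemma}

\begin{proof}
Suppose not. Then the second alternative of Lemma~\ref{lem:first} holds, and $l\ge\frac52m-1$.
By Lemma~\ref{lem:twist}, $M_2=M_{S_2}$ for some $S_2$.
The rows form the only parallel class common to $M$ and $M_2$, so $K_2\le\Sym(X_1)\times C$.

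Suppose that $2\le i\le4$ and that $M_j=M_{S_j}$ for $2\le j\le i$.
Then $K_i=E_i\times C$, where $E_i$ is the subgroup of $\Sym(X_1)$ stabilising each partition $\{S_j,X_1\setminus S_j\}$.
Let the common refinement of these partitions have $t\le2^{i-1}$ parts.
The group $E_i$ contains the symmetric group on each part, and induces on the set of parts a semiregular group, of order $2^s$ say. By \eqref{eq:tail},
\begin{equation}\label{eq:tight}
\tfrac52m-1-i\le\Phi(K_i)=\Phi(E_i)+\ell(C)\le\left(\tfrac54m-t+s\right)+\left(\tfrac54m-2\right),
\end{equation}
so $t-s\le i-1$.
As the chain strictly decreases, the sets $X_1,S_2,\ldots,S_i$ are linearly independent over $\F_2$, and so $t\ge i$.
If $t=i\ge3$, then every part lies in their span, and $E_i$ sends it to itself or to its complement.
The complement is not a part, so $s=0$, a contradiction.
Since $2^s$ divides $t$, we conclude that $i\ne4$, and that $(t,s)$ is $(2,1)$ if $i=2$ and $(4,2)$ if $i=3$.

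Thus $i\le3$, equality holds in \eqref{eq:tight}, and the parts have size $m/t\ge4$.
It follows that
\[ \Phi(K_{i+1}\cap E_i)+\ell(P)=\Phi(K_{i+1})=\Phi(E_i)+\ell(C)-1, \]
where $P$ is the projection of $K_{i+1}$ to $C$.
Put $J=C\cap M_{i+1}\trianglelefteq P$.
If $E_i\le K_{i+1}$, then $J=P$ has length $\ell(C)-1$, and the rows are hyperplanes of $M_{i+1}$ by Lemma~\ref{lem:cells}(i).
Otherwise $\Phi(K_{i+1}\cap E_i)<\Phi(E_i)$ by Lemma~\ref{lem:phi}, so $P=C$.
The normal subgroup $J$ then contains $[C,C]$ or lies in the base group of $C$.
The latter is impossible, as \eqref{eq:weights} would give
\[ 5m-10\le2\Phi(K_{i+1})\le2c(m)+\ell(C)+r=5m-4-\tfrac34m. \]
In either case, Lemma~\ref{lem:twist} shows that $M_{i+1}=M_{S_{i+1}}$ for some $S_{i+1}$.
So we can pass from $i=2$ to $i=3$ and then to $i=4$, which we have seen to be impossible.
\end{proof}

\subsection{Proof of Theorem \ref{thm:product}}

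\begin{proof}[Proof of Theorem \ref{thm:product}]
Along the chain in Lemma~\ref{lem:chains}(i), each $X_j$ ceases to be a cell at most once.
Lemma~\ref{lem:phi} therefore gives
\[ l\le1+\Phi(M)+k=1+k\lfloor5m/4\rfloor+\ell(\Sy_k). \]
Together with \eqref{eq:sym} and Lemma~\ref{lem:two}, this proves the upper bounds.

For the lower bounds, identify each $X_i$ with $\{1,\ldots,m\}$.
Let $h\in\{2,3\}$, $R=\{1,\ldots,h\}$ and $\tau=(1~\cdots~h)$, and for each coordinate $i$ choose another coordinate $i'$.
For a set $S$, let $x_{i,S}$ apply $\tau$ to coordinate $i'$ whenever coordinate $i$ lies in $S$.
For $v\in\Sy_m$, let $x_{i,v}$ apply $v$ to coordinate $i$ whenever coordinate $i'$ lies in $R$.
Partition $\{h+1,\ldots,m\}$ into sets $B_1,\ldots,B_q$, of which at most three are singletons and the rest have size $4$.
For each $i$ in turn, list the following permutations, with witnesses taken in $\Sym(X_i)$.
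\begin{enumerate}[label=(\alph*)]
\item For $j=1,\ldots,q-1$, list $x_{i,B_j}$. Its witness transposes a point of $B_j$ with a point of $B_{j+1}$.
\item For each part $\{a,b,e,f\}$ of size $4$, list $x_{i,(a\,b)(e\,f)}$, $x_{i,\{a,b\}}$, $x_{i,\{a\}}$ and $x_{i,\{e\}}$. Their witnesses are $(a~e)$, $(a~e)(b~f)$, $(a~b)$ and $(e~f)$.
\end{enumerate}
At the end, append $x_{i,\{1\}}$ for each $i$, with witness $\tau\in\Sym(X_i)$.
The list has $k\lfloor5(m-h)/4\rfloor$ entries.

Every witness centralises $\tau$ and stabilises $R$, so it commutes with the permutations listed for other coordinates.
By inspection, it commutes with the earlier ones for its own coordinate.
If $g$ is the witness of $x$, then $xgx^{-1}g^{-1}$ changes just one coordinate, by a permutation that depends non-trivially on another coordinate.
It therefore lies outside $M$, and so $g\notin M^x$.
For $h=3$ all the listed permutations are even, and Lemma~\ref{lem:chains}(ii) gives the general lower bound.

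Finally let $k=2$, $G=\Sy_n$ and $h=2$, and put two more entries at the start.
The first acts as $(\tau,\tau)$ on $R\times R$ and trivially elsewhere, with witness $(1~3)\in\Sym(X_1)$.
The second is $x_{1,\tau}$, with the interchange of coordinates as its witness.
Both commute with all later witnesses.
For each, the commutator with its own witness is non-trivial and moves at most $8$ points, whereas non-trivial elements of $M$ move at least $2m$ points.
Hence $\I(G,H)\ge3+2\lfloor5(m-2)/4\rfloor$, which equals $\lfloor\frac52m\rfloor-2$ when $m\equiv2,3\pmod4$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

Let $G$ and $H$ be as in Theorem~\ref{thm:main}. Write $\nu=\log n$ and $F(\nu)=\frac12\nu(\nu+1)+3$, so that the first bound of the theorem is $F(\nu)+1$.
Outside the families already considered, it is enough to bound the length of $H$.

\begin{lemma}\label{lem:others}
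If $H$ is neither large nor $\AGL_d(2)$, then $\ell(H)\le F(\nu)$.
\end{lemma}

\begin{proof}
By the O'Nan--Scott theorem (see \cite{LPS}), $H$ is affine of odd degree, of diagonal type, or almost simple.
We shall use the estimate
\begin{equation}\label{eq:three}
\Omega(3^i-1)\le i+1.
\end{equation}
To see this, note that $2$ divides $3^i-1$ at most $2+i/2$ times and that the other prime factors are at least $5$.
Having $i+2$ prime factors would thus force $3^i>4\cdot10^{i/2}$, which is false.

Let $H\le\AGL_d(p)$ with $p$ odd, so that $\nu=d\log p$.
Then $\ell(H)\le\binom{d+1}2+\sum_{i=1}^d\Omega(p^i-1)$.
For $p\ge5$, this is at most $\binom{d+1}2(1+\log p)\le F(\nu)$.
For $p=3$, it is at most $d^2+2d\le F(1.58d)\le F(\nu)$ by \eqref{eq:three}.

Let $H\le T^k.(\Out T\times\Sy_k)$ be of diagonal type, with $n=|T|^{k-1}\ge60$.
Since $|\Out T|\le|T|$, we have $\ell(H)\le(k+1)\log|T|+\frac32k-2\le3\nu+1\le F(\nu)$.

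From now on $H$ is almost simple, with socle $T$. First let $T=\Al_m$.
If $m\le7$, then $\ell(H)\le7<F(\log7)$.
If $m\ge8$, then $H\le\Sy_m$, and since $H$ is not large its point stabiliser is transitive on $m$ points.
For $m\in\{8,9\}$, this gives $n\ge15$ and $\ell(H)\le11<F(\log15)$.
Let $m\ge10$.
If the stabiliser has $a\ge2$ blocks of size $b\ge2$, then $n\ge\prod_{j=1}^a\binom{jb-1}{b-1}\ge2^{(a-1)(b-1)}$.
If it is primitive, then $n\ge\frac12\lceil m/2\rceil!$ by Bochert's theorem \cite[Theorem 3.3B]{DM}.
In both cases $\nu\ge\frac12m-1$, and $\ell(H)\le\frac32m-2\le F(\frac12m-1)$.

For sporadic $T$, the orders and minimal degrees (see \cite{Atlas}) give $\Omega(|\Aut T|)\le F(\nu)$ unless $T$ is $\mathrm M_{12}$ or $\mathrm M_{24}$.
For these two groups, $\ell(\Aut T)$ is $9<F(\log12)$ and $14<F(\log24)$ respectively, by \cite{CST}.

Finally, let $T$ be of Lie type over $\F_q$ and not isomorphic to an alternating group. Write $q=p^f$ and $z=\log q$.
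The minimal degree of $T$ is given in \cite[Table 4]{GMPS}, and it is at most $n$.
The groups $\PSL_3(5)$, $\PSU_3(5)$, $\PSU_4(2)\cong\PSp_4(3)$ and ${}^2B_2(8)$ have $n\ge27$ and $\Omega(|\Aut T|)\le12<F(4)$.
Every other exceptional group has $n\ge351$ and $|\Aut T|\le n^5$, so $\ell(H)\le5\nu\le F(\nu)$.
The remaining classical groups appear in the following table, where $\PSL_2(7)$ is regarded as $\PSL_3(2)$.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{llll}
T&\text{conditions}&\ell(\Aut T)\le&\nu\ge\\ \hline
\PSL_2(q)&q\ge8&3z&z\\
\PSL_e(2)&e\ge3&\binom{e+1}2&e-2^{1-e}\\
\PSL_e(3)&e\ge3&e^2+e-1&1.58e-1.05\\
\PSL_e(q)&e\ge3,\ q\ge4\text{ even}&\binom{e+1}2z&(e-1)z\\
\PSL_e(q)&e\ge3,\ q\ge5\text{ odd},\ (e,q)\ne(3,5)&e^2z-\binom e2-1&(e-1)z\\
\PSU_e(q)&e\in\{3,4\},\ q\ge3,\ (e,q)\ne(3,5)&e^2z&ez\\
\PSU_e(q)&e\ge5&e^2z&(2e-3)z\\
\PSp_4(q)&q\ge4&11z&3z\\
\PSp_{e-1}(q),\ \mathrm P\Omega^\epsilon_e(q)&e\ge7,\ q\ge3&\binom e2z+z+3&(e-2)z\\
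\Sp_{2e}(2),\ \Omega^\pm_{2e}(2)&e\ge3,\ e\ge4\text{ respectively}&e^2+e&2e-2
\end{array}
\]
The third column follows from \eqref{eq:gl} in the last row and for linear groups with $q$ even, using $\Omega(q-1)\le f-1$ and $\Omega(2f)\le f$.
For linear groups with $q$ odd, it is a bound on $\Omega(|\Aut T|)$.
Here we use $f+\Omega(f)\le z$ in the first row, \eqref{eq:three} in the third, and $\Omega(2f)\le f\le z-1$ in the fifth.
In the other rows it is a bound on $\log|\Aut T|$, using $2f\le q$.
In each row, a comparison of quadratics shows that the third entry is at most the value of $F$ at the fourth.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $H$ is not large, then (i) follows from Theorem~\ref{thm:affine}, Lemma~\ref{lem:others} and the inequality $\I(G,H)\le\ell(H)+1$.

Let $H=\Sy_m\cap G$ act on $r$-subsets, so that $n\ge\binom m2$.
If $m\le7$, then $\I(G,H)\le8<F(\nu)+1$.
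If $m\ge8$, then $\I(G,H)\le\frac32m-1\le\frac52\binom m2^{1/2}-2$.

Let $H=(\Sy_m\wr\Sy_k)\cap G$, with $m\ge5$ and $n=m^k$.
As in \cite{RW}, $\I(G,H)\le\ell(H)+1\le\frac32mk-\frac12k-1$.
For $k\ge3$, this is at most $\frac52\sqrt n-2$, because $m^{k/2-1}\ge\frac35k$.
For $k=2$ and $m\le9$, it equals $3m-2$, which is less than $F(2\log m)+1$.
For $k=2$ and $m\ge10$, we apply Theorem~\ref{thm:product}. This proves (i).

By \cite{LPS}, the group $\Sy_m\wr\Sy_2$ is maximal in $\Sy_{m^2}$ when $m\ge10$ and $m\equiv2\pmod4$, and $\AGL_d(2)$ is maximal in $\Al_{2^d}$ when $d\ge3$.
Parts (ii) and (iii) therefore follow from Theorems~\ref{thm:product} and \ref{thm:affine} respectively.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:degree}]
By \cite[Corollary 1.1]{Mar}, $|H|<50n^{\sqrt n}$, so $\log t\sim n\log n$.
Hence $\log\log t\sim\log n$ and $\log t/\log\log t\sim n$, and all the assertions follow from Theorem~\ref{thm:main}.
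\end{proof}

\end{document}
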